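# The finite rank theorem for Toeplitz operators by removing the phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Toeplitz operator of rank $N$ on a Bergman or Bargmann space in $\mathbb C^d$, whose symbol is a compactly supported complex measure, comes from exactly $N$ point masses. This is due to Luecking for $d=1$, and to Rozenblum and Shirokov and to Choe for all $d$. We give a short proof that is the same in every dimension. It uses Runge's theorem for two rectangles to replace the measure by its total variation, and for a positive measure the statement is immediate.

## 1. Introduction

Throughout, "polynomial" means holomorphic polynomial. Let $H$ be either the Bergman space of a bounded domain $\Omega\subset\mathbb C^d$, or the Bargmann (Fock) space of entire functions that are square integrable with a Gaussian weight. In the second case put $\Omega=\mathbb C^d$. Both spaces contain the polynomials.

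A finite complex Borel measure $\mu$ with compact support in $\Omega$ defines the Toeplitz operator $T_\mu$ on $H$ by
$$
\langle T_\mu u,v\rangle=\int u\,\bar v\,d\mu ,\qquad u,v\in H .
$$
Equivalently, $T_\mu u(z)=\int K(z,w)u(w)\,d\mu(w)$, where $K$ is the reproducing kernel of $H$.

**Theorem.** *If $T_\mu$ has finite rank $N$, then $\mu$ is a linear combination, with nonzero coefficients, of point masses at exactly $N$ distinct points. In particular, if $\mu$ is also absolutely continuous with respect to Lebesgue measure, then $\mu=0$.*

### Previous proofs

Luecking [8] proved the theorem for $d=1$. He rewrites the vanishing minors of the moment matrix as integrals against the product measure $\mu^{\otimes(N+1)}$. He then passes from antisymmetric to symmetric polynomials by means of the Vandermonde determinant $V$, and applies the Stone–Weierstrass theorem on the quotient of a compact subset of $\mathbb C^{N+1}$ by the symmetric group. A symmetrization gives $|V|^2\mu^{\otimes(N+1)}=0$, from which the support is read off.

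Two routes to higher dimensions are known; see the survey [9, §4]. Choe [4] generalizes Luecking's argument to several variables. Rozenblum and Shirokov [11] take Luecking's theorem as the base of an induction on $d$, in which they study projections of the measures $|g|^2\mu$ for holomorphic $g$. The extensions to compactly supported distributions [1] and to rapidly decaying measures [10] also rest on Luecking's argument.

Borichev and Rozenblum [3] found a different method, using Wronskians and Liouville's theorem. It treats symbols that are functions on $\mathbb C$, not necessarily of compact support, and reaches $d>1$ through a reduction of Bauer and Le [2]. It uses the decay of the Fourier transform of the symbol, so as written it does not cover general measures.

### What is new

The theorem is known, and the contribution of this note is its proof. The whole difficulty is cancellation in the complex measure $\mu$. The following lemma removes that cancellation. As usual, $|\mu|$ denotes the total variation measure.

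**Lemma.** *For every finite complex Borel measure $\mu$ on $\mathbb C^d$ there are polynomials $p_n$ such that*
$$
e^{i\operatorname{Re}p_n}\,\mu\longrightarrow|\mu|\quad\text{in total variation norm.}
$$

The factor $e^{i\operatorname{Re}p}$ is a holomorphic function times an antiholomorphic one, so it cannot increase the rank. It also has modulus one however large $p$ is, so pointwise approximation by polynomials, with no bounds, is enough to pass to the limit. To my knowledge this reduction to positive measures has not appeared before.

The proof needs no product measures, symmetric polynomials, Stone–Weierstrass theorem, Fourier transform or induction, and it does not assume the case $d=1$. Besides dominated convergence, it uses three textbook facts.

- **Runge's theorem** [12, Theorem 13.7]. If $E\subset\mathbb C$ is compact with connected complement, every function holomorphic near $E$ is a uniform limit on $E$ of polynomials.
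- **Polar decomposition** [12, Theorem 6.12]. There is a bounded real Borel function $\theta$ with $e^{i\theta}\mu=|\mu|$.
- **Density of step functions** (see [7, §13, Theorem D]). Call a finite real linear combination of indicators of boxes $\prod_{l=1}^{2d}(\alpha_l,\beta_l]\subset\mathbb R^{2d}=\mathbb C^d$ a *step function*. Step functions are dense in real $L^1(\nu)$ for every finite positive Borel measure $\nu$.

## 2. The proof

**Proof of the Lemma.** By Runge's theorem, for each $n\ge2$ there is a polynomial $r_n$ in one variable with
$$
|r_n|<\tfrac1n\ \text{ on }[-n,0]+i[-n,n],\qquad |r_n-1|<\tfrac1n\ \text{ on }[\tfrac1n,n]+i[-n,n].
$$
For real $c$, the polynomials $r_n(z_l-c)$ and $r_n(-iz_l-c)$ converge at every point of $\mathbb C^d$ to the indicators of $\{\operatorname{Re}z_l>c\}$ and $\{\operatorname{Im}z_l>c\}$, respectively. Taking linear combinations and products, we see that every step function is the pointwise limit of a sequence of polynomials.

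Write $|\mu|=e^{i\theta}\mu$, and let $\varepsilon>0$. Choose a step function $s$ with $\int|s-\theta|\,d|\mu|<\varepsilon$, and polynomials $q_n\to s$ pointwise. Since $s$ is real, $\operatorname{Re}q_n\to s$ as well. By dominated convergence, with the constant $2$ as majorant,
$$
\big\|e^{i\operatorname{Re}q_n}\mu-|\mu|\big\|
=\int\big|e^{i\operatorname{Re}q_n}-e^{i\theta}\big|\,d|\mu|
\longrightarrow\int\big|e^{is}-e^{i\theta}\big|\,d|\mu|
\le\int|s-\theta|\,d|\mu|<\varepsilon .
$$
As $\varepsilon$ is arbitrary, the Lemma follows. $\square$

**Proof of the Theorem.** For any polynomials $u_0,\dots,u_N$ and $v_0,\dots,v_N$, the vectors $T_\mu u_0,\dots,T_\mu u_N$ are linearly dependent, so
$$
\det\Big(\int u_j\,\overline{v_k}\,d\mu\Big)_{j,k=0}^N=0. \tag{1}
$$
The same holds for entire functions $u_j,v_k$, because their Taylor series converge uniformly on the compact support of $\mu$.

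Suppose that the support contains $N+1$ distinct points $a_0,\dots,a_N$. Choose polynomials $f_0,\dots,f_N$ with $f_j(a_k)=\delta_{jk}$. With $p_n$ as in the Lemma, apply (1) to
$$
u_j=e^{ip_n/2}f_j,\qquad v_k=e^{-ip_n/2}f_k,\qquad\text{for which}\qquad u_j\overline{v_k}=f_j\overline{f_k}\,e^{i\operatorname{Re}p_n}.
$$
The functions $f_j\overline{f_k}$ are bounded on the support, so letting $n\to\infty$ gives
$$
\det\Big(\int f_j\,\overline{f_k}\,d|\mu|\Big)_{j,k=0}^N=0 .
$$
This is the Gram determinant of $f_0,\dots,f_N$ in $L^2(|\mu|)$. Hence some combination $f=\sum c_jf_j$, with the $c_j$ not all zero, vanishes $|\mu|$-almost everywhere. Being continuous, $f$ vanishes on the support of $\mu$. Then $c_j=f(a_j)=0$ for every $j$, a contradiction.

So the support consists of $m\le N$ points, each carrying a nonzero mass. The vector $T_\mu u$ depends only on the values of $u$ at these $m$ points, so $N\le m$. Thus $m=N$. $\square$

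## 3. Remarks

**1. The moment matrix.** To bound the size of the support we used only (1) for polynomials. This holds whenever the moment matrix $A(\mu)=\big(\int z^\alpha\bar z^\beta\,d\mu\big)_{\alpha,\beta\in\mathbb Z_+^d}$ has rank at most $N$. So the proof gives $\#\operatorname{supp}\mu\le\operatorname{rank}A(\mu)$. The inequalities $\operatorname{rank}A(\mu)\le\operatorname{rank}T_\mu\le\#\operatorname{supp}\mu$ are immediate, and therefore
$$
\operatorname{rank}A(\mu)=\operatorname{rank}T_\mu=\#\operatorname{supp}\mu\in\{0,1,2,\dots,\infty\}.
$$
This is the moment matrix form of the theorem, also found in [11]. It does not require the polynomials to be dense in $H$.

**2. Scope.** The Lemma holds without compact support. Compactness is used to extend (1) to entire functions and to bound $f_j\overline{f_k}$. Some restriction at infinity is necessary even for rank zero [6]. The argument does not address the extensions to distributions or to noncompact supports in [1, 3, 10].

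**3. Sources of the ingredients.** That holomorphic multipliers do not increase the rank is used in [11], with the positive factors $|g|^2$. Those factors change the modulus of $\mu$ and keep its phase, while ours do the opposite. For linear $p$, the factors $e^{i\operatorname{Re}p}$ are the Fourier characters used in [2, 3]. Obtaining discontinuous pointwise limits of polynomials from Runge's theorem is a classical construction. The Gram matrix argument for positive measures is standard in the theory of moments; see, for example, [5].
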